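\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dbcoh}[1]{\operatorname{D}^{\operatorname{b}}(\operatorname{coh} #1)}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[On a question of Ito, Zeng and Zeng]{A smooth complete toric fourfold of Picard number four with no tensor-generating line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We exhibit a smooth complete toric fourfold of Picard number four whose derived category is not generated by the powers of any line bundle. This answers a question of Ito, Zeng and Zeng. More generally, we determine all dimensions and Picard numbers in which such varieties occur.
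\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field, and varieties are integral. A collection of objects \emph{generates} a triangulated category if no proper thick subcategory contains it. A line bundle $L$ on a smooth variety $X$ is \emph{tensor-generating} if the collection $\{L^{j}\}_{j\in\Z}$ generates $\dbcoh{X}$.

Ample line bundles are tensor-generating \cite{Orl09}, and smooth complete toric varieties of Picard number at most three are projective \cite{KS91}. In the other direction, Ito, Zeng and Zeng constructed a smooth complete toric fourfold of Picard number five on which no line bundle is tensor-generating. They asked about the remaining value.

\begin{question}[\cite{IZZ26}]\label{question}
Does some smooth complete toric variety of Picard number four fail to have a tensor-generating line bundle?
\end{question}

The answer is yes. Take a triangle of coordinate lines in $\PP^n$ and blow up its sides, ordering them cyclically at the three vertices. The result is a smooth complete toric variety $X_n$ of Picard number four. We prove that $X_n$ has no tensor-generating line bundle once $n\geq4$. The fourfold $X_4$ minimizes the dimension and the Picard number simultaneously, as the following classification shows.

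\begin{theorem}\label{main}
There is a smooth complete toric variety of dimension $n$ and Picard number $\rho$ with no tensor-generating line bundle if and only if $n\geq4$ and $\rho\geq4$.
\end{theorem}

\subsection{Relation to earlier work}

Recall that a line bundle on a complete variety is \emph{big} if some positive power defines a map which is birational onto its image. It is \emph{anti-big} if its inverse is big. The basic result on tensor generation is the following criterion of Ito and Olander.

\begin{theorem}[{\cite[Theorem 1.1]{IO25}}]\label{criterion}
A line bundle on a smooth complete variety is tensor-generating if and only if its restriction to each closed subvariety is big or anti-big.
\end{theorem}

The toric case is studied in \cite{IZZ26}, the work closest to ours. The example of Picard number five comes from applying \cite[Corollary 5.10]{IZZ26} to the non-projective threefold labelled $[7\text{-}5]$ in Oda's classification \cite[Theorem 9.6]{Oda78}.

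The varieties $X_n$ themselves are classical. Varying the order of blow-ups from point to point is Hironaka's idea \cite[Appendix B, Example 3.4.1]{Har77}. The threefold $X_3$ is Oda's $[7\text{-}5]$, and the others arise from it by Ewald's canonical extension \cite{Ewa86}. What is new here is a configuration of six surfaces in $X_n$, for $n\geq4$, which imposes incompatible signs on any tensor-generating line bundle.

\subsection{Outline}

Section~\ref{sec:pic} describes the fan and the Picard group of $X_n$. In Section~\ref{sec:surfaces} we introduce the six surfaces and compute the restriction of an arbitrary line bundle to each. Section~\ref{sec:proof} answers Question~\ref{question} (Corollary~\ref{answer}) and proves Theorem~\ref{main}. For standard facts about toric varieties we refer to \cite{CLS11}.

\section{Line bundles on $X_n$}\label{sec:pic}

Fix $n\geq3$. Throughout, $i$ is read modulo $3$ and $l$ runs from $1$ to $n-2$.

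\subsection{The variety $X_n$}

Give $\PP^n$ the coordinates $x_1,x_2,x_3,y_1,\ldots,y_{n-2}$ and consider the lines
\[
\ell_i:=\{x_i=y_1=\cdots=y_{n-2}=0\}.
\]
No point lies on all three, so the open sets $U_i:=\PP^n\setminus\ell_{i+2}$ cover $\PP^n$. Over $U_i$, blow up $\ell_i$ and then the strict transform of $\ell_{i+1}$. Over $U_i\cap U_{i+1}$ both prescriptions reduce to the blow-up of $\ell_{i+1}$. The three pieces therefore glue to a torus-equivariant birational morphism
\[
\pi\colon X_n\longrightarrow\PP^n .
\]
All centres are smooth, and properness is local on the target. Hence $X_n$ is a smooth complete toric variety.

Let $u_i$ and $v_l$ be the primitive ray generators of the fan of $\PP^n$ corresponding to $x_i$ and $y_l$. Put
\[
V:=\{v_1,\ldots,v_{n-2}\},\qquad V_l:=V\setminus\{v_l\},\qquad v:=v_1+\cdots+v_{n-2},
\]
and let $w_i$ be the ray generator of the exceptional divisor over $\ell_i$. Then
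\begin{equation}\label{relations}
u_1+u_2+u_3+v=0,\qquad w_i=u_i+v .
\end{equation}
We identify a cone with its set of ray generators.

\begin{lemma}\label{fan}
The maximal cones in the fan of $X_n$ are
\begin{align*}
A_l&=\{u_1,u_2,u_3\}\cup V_l, & B_{i,l}&=\{u_i,w_i,u_{i+1}\}\cup V_l,\\
C_{i,l}&=\{w_i,u_{i+1},w_{i+1}\}\cup V_l, & G_i&=\{w_i,w_{i+1}\}\cup V .
\end{align*}
\end{lemma}

\begin{proof}
The maximal cones for $\PP^n$ are the $A_l$ and the three cones $\{u_i,u_{i+1}\}\cup V$. The chart of $A_l$ is $\{y_l\neq0\}$, which misses all three lines and is left unchanged.

The chart of $\{u_i,u_{i+1}\}\cup V$ is $\{x_{i+2}\neq0\}\subseteq U_i$. Blowing up $\ell_i$ is the star subdivision at $w_i$. It produces the cones $B_{i,l}$ and the cone $\{w_i,u_{i+1}\}\cup V$. Only the last of these contains $\{u_{i+1}\}\cup V$, and the star subdivision at $w_{i+1}$ divides it into the cones $C_{i,l}$ and $G_i$.
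\end{proof}

\subsection{The Picard group of $X_n$}

Write $D_r$ for the invariant prime divisor of a ray generator $r$. Let $E_i:=D_{w_i}$, and let $H$ be the pullback of the hyperplane class.

\begin{proposition}\label{picard}
The group $\Pic(X_n)$ is free with basis $H,E_1,E_2,E_3$, and
\[
D_{u_i}=H-E_i,\qquad D_{v_l}=H-E_1-E_2-E_3
\]
in $\Pic(X_n)$.
\end{proposition}

\begin{proof}
By~\eqref{relations}, the hyperplane $\{x_i=0\}$ pulls back to $D_{u_i}+E_i$, and $\{y_l=0\}$ pulls back to $D_{v_l}+E_1+E_2+E_3$. This gives the two formulas and shows that $H,E_1,E_2,E_3$ generate $\Pic(X_n)$. The fan is smooth and complete with $n+4$ rays, so $\Pic(X_n)$ is free of rank four.
\end{proof}

From now on we write a line bundle on $X_n$ additively as
\begin{equation}\label{L}
L=tH-m_1E_1-m_2E_2-m_3E_3,\qquad t,m_i\in\Z .
\end{equation}

\section{Restrictions to invariant surfaces}\label{sec:surfaces}

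Assume $n\geq4$, and let $V':=V\setminus\{v_1,v_2\}$. Define $S_i$ and $F_i$ to be the orbit closures of the $(n-2)$-dimensional cones
\[
\sigma_i:=\{u_{i+1},w_{i+1}\}\cup V'\qquad\text{and}\qquad\tau_i:=\{w_i,u_{i+1}\}\cup V',
\]
respectively. These are six smooth toric surfaces, all contained in $E_1\cup E_2\cup E_3$.

We use the following standard rule. Let $\sigma$ be a cone in a smooth fan and let $r\notin\sigma$ be a ray generator. If $\sigma\cup\{r\}$ is a cone, then $D_r$ restricts to the corresponding invariant prime divisor on the orbit closure of $\sigma$. Otherwise $D_r$ is disjoint from this orbit closure.

\begin{lemma}\label{quadric}
The surface $S_i$ is isomorphic to $\PP^1\times\PP^1$. If $\alpha,\beta$ denote its two rulings, suitably ordered, then
\[
L|_{S_i}=m_{i+1}\,\alpha+(t-m_i)\,\beta .
\]
In particular, $L|_{S_i}$ is big or anti-big exactly when $m_{i+1}(t-m_i)>0$.
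\end{lemma}

\begin{proof}
By Lemma~\ref{fan}, the maximal cones containing $\sigma_i$ are $B_{i+1,l}$ and $C_{i,l}$ for $l=1,2$. So the fan of $S_i$ has four maximal cones, each spanned by one of $v_1,v_2$ and one of $u_{i+2},w_i$. Modulo the span of $\sigma_i$, the relations~\eqref{relations} give
\[
v_1+v_2\equiv w_{i+1}-u_{i+1}\equiv0,\qquad w_i+u_{i+2}=-u_{i+1}\equiv0 .
\]
Thus $S_i\cong\PP^1\times\PP^1$, with rulings $\alpha:=D_{v_1}|_{S_i}$ and $\beta:=E_i|_{S_i}$.

The divisors $E_{i+2}$ and $D_{u_i}=H-E_i$ miss $S_i$. Hence $E_{i+2}|_{S_i}=0$ and $H|_{S_i}=\beta$. The formula for $D_{v_1}$ in Proposition~\ref{picard} now gives $E_{i+1}|_{S_i}=-\alpha$, and we substitute in~\eqref{L}. A class $a\alpha+b\beta$ is big exactly when $a,b>0$.
\end{proof}

\begin{lemma}\label{hirzebruch}
The surface $F_i$ is the blow-up of $\PP^2$ at a point. If $h$ is the pullback of a line and $e$ is the exceptional curve, then
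\[
L|_{F_i}=m_i\,(h-e)+(m_i-m_{i+1})\,e .
\]
In particular, $L|_{F_i}$ is big or anti-big exactly when $m_i(m_i-m_{i+1})>0$.
\end{lemma}

\begin{proof}
The maximal cones containing $\tau_i$ are $B_{i,l}$ and $C_{i,l}$ for $l=1,2$. So each maximal cone in the fan of $F_i$ is spanned by one of $v_1,v_2$ and one of $u_i,w_{i+1}$. Modulo the span of $\tau_i$ we have
\[
u_i+v_1+v_2\equiv w_i\equiv0,\qquad w_{i+1}\equiv v_1+v_2 .
\]
This is the fan of $\PP^2$ blown up at a fixed point, with $h=D_{u_i}|_{F_i}$ and $e=E_{i+1}|_{F_i}$.

The divisors $E_{i+2}$ and $D_{u_{i+2}}=H-E_{i+2}$ miss $F_i$, so $E_{i+2}$ and $H$ restrict trivially. As $D_{u_i}=H-E_i$, we get $E_i|_{F_i}=-h$. Therefore $L|_{F_i}=m_ih-m_{i+1}e$, which is the stated formula. The big classes form the interior of the effective cone, and this cone is spanned by $h-e$ and $e$.
\end{proof}

Table~\ref{table} collects the two computations.

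\begin{table}[h]
\caption{The basis of $\Pic(X_n)$ restricted to $S_i$ and $F_i$}\label{table}
\begin{tabular}{c|c|c|c|c|c}
 & $H$ & $E_i$ & $E_{i+1}$ & $E_{i+2}$ & $L$ is big or anti-big\\
\hline\hline
$S_i$ & $\beta$ & $\beta$ & $-\alpha$ & $0$ & $m_{i+1}(t-m_i)>0$\\
$F_i$ & $0$ & $-h$ & $e$ & $0$ & $m_i(m_i-m_{i+1})>0$
\end{tabular}
\end{table}

\section{The obstruction to tensor generation}\label{sec:proof}

The six inequalities in Table~\ref{table} have no common solution.

\begin{proposition}\label{signs}
Let $n\geq4$. Every line bundle on $X_n$ is neither big nor anti-big on at least one of the surfaces $S_1,S_2,S_3,F_1,F_2,F_3$.
\end{proposition}

\begin{proof}
Suppose that $L$, written as in~\eqref{L}, is big or anti-big on each surface. By Lemmas~\ref{quadric} and~\ref{hirzebruch}, for every $i$ we have
\begin{align}
m_{i+1}(t-m_i)&>0,\label{first}\\
m_i(m_i-m_{i+1})&>0.\label{second}
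\end{align}
In particular no $m_i$ vanishes, so two of them have the same sign. The system is unchanged by replacing $L$ with its inverse and by permuting the indices cyclically. We may therefore assume $m_1,m_2>0$. Then \eqref{first} and \eqref{second} for $i=1$ give
\begin{equation}\label{chain}
t>m_1>m_2 .
\end{equation}
If $m_3<0$, then \eqref{first} for $i=2$ gives $t<m_2$. If $m_3>0$, then \eqref{second} for $i=2$ and $i=3$ gives $m_2>m_3>m_1$. Both conclusions contradict~\eqref{chain}.
\end{proof}

Combining this with Theorem~\ref{criterion} and Proposition~\ref{picard} answers Question~\ref{question}.

\begin{corollary}\label{answer}
For $n\geq4$, the smooth complete toric variety $X_n$ has Picard number four and no tensor-generating line bundle.
\end{corollary}

To see that the dimension cannot be lowered, we need the following consequence of Theorem~\ref{criterion}. We claim no novelty for it, but include a proof.

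\begin{proposition}\label{threefolds}
Every smooth complete toric threefold $X$ has a tensor-generating line bundle.
\end{proposition}

\begin{proof}
Let $M$ be the character lattice of the torus $T\subset X$, and identify $M_\R$ with its dual by a Euclidean inner product. For a tuple $a=(a_r)$ of real numbers indexed by the ray generators, put
\[
P_a:=\{m\in M_\R \mid \langle m,r\rangle\geq-a_r\text{ for all }r\},\qquad D_a:=\sum_r a_rD_r .
\]
Start with $a_r=|r|$. Then $P_a$ contains the unit ball. By the Cauchy--Schwarz inequality, the point $-r/|r|$ satisfies the inequality indexed by $r$ with equality and all the others strictly. So $P_a$ is three-dimensional and every $r$ defines a facet. Both properties survive a small perturbation of $a$.

For each of the finitely many invariant curves $C$, the degree $D_a\cdot C$ is a nonzero linear function of $a$. Perturb $a$ to a rational tuple for which none of these degrees vanishes. After multiplying by a large and divisible integer, we may assume that $a$ is integral, and that $P_a$ and each of its facets contain an affine basis for the lattice points of their affine span. Let $L:=\OO(D_a)$.

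A lattice point $m\in P_a$ gives a section of $L$ with divisor $\sum_r(\langle m,r\rangle+a_r)D_r$. These sections vanish nowhere on $T$, and their ratios generate $M$. Likewise, the sections from the facet indexed by $r$ vanish nowhere on the open orbit $O_r\subset D_r$, and their ratios generate the character lattice of $O_r$. Hence the linear system $|L|$ embeds $T$ and each $O_r$.

Let $Y\subseteq X$ be a closed subvariety. If its generic point lies in $T$ or in some $O_r$, then $L|_Y$ is big by the previous paragraph. Otherwise $Y$ is a point, or an invariant curve on which $L$ has nonzero degree. In every case $L|_Y$ is big or anti-big, so Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A smooth complete toric variety is projective if $n\leq2$, and also if $\rho\leq3$ by \cite{KS91}. An ample line bundle is then tensor-generating. The case $n=3$ is Proposition~\ref{threefolds}.

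Now let $n\geq4$ and $\rho\geq4$. The fixed point $p\in X_n$ of the cone $A_1$ lies on no $E_i$, and hence on none of the six surfaces. Let $f\colon X'\to X_n$ be a sequence of $\rho-4$ blow-ups at fixed points lying over $p$. Then $X'$ is a smooth complete toric variety of dimension $n$ and Picard number $\rho$. The six surfaces lift isomorphically to $X'$ and miss the exceptional divisors of $f$.

Every line bundle on $X'$ has the form $f^*L\otimes\OO(R)$, with $L\in\Pic(X_n)$ and $R$ an $f$-exceptional divisor. Its restrictions to the six surfaces agree with those of $L$. By Proposition~\ref{signs} and Theorem~\ref{criterion}, it is not tensor-generating.
\end{proof}

\begin{remark}
A single flop makes $X_n$ projective. By~\eqref{relations} we have $w_3+u_1=w_1+u_3$. The associated flop replaces the cones $B_{3,l}$ and $C_{3,l}$ with
\[
\{u_1,w_1,u_3\}\cup V_l\qquad\text{and}\qquad\{w_1,u_3,w_3\}\cup V_l .
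\]
This reverses the order of the two blow-ups at $\ell_3\cap\ell_1$, so the new variety is the successive blow-up of $\PP^n$ along $\ell_1$, $\ell_2$ and $\ell_3$. Thus, in every dimension at least four, a flop of a smooth projective toric variety can destroy the existence of a tensor-generating line bundle.
\end{remark}

\end{document}
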